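\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\opA}{\widetilde{\mathbb{A}}}
\newcommand{\opAA}{\widetilde{\widetilde{\mathbb{A}}}}
\newcommand{\opB}{\widetilde{\mathbb{B}}}
\newcommand{\opC}{\widetilde{\mathbb{C}}}
\newcommand{\opT}{\widetilde{\mathbb{T}}}
\newcommand{\Lev}{L_{\mathrm{even}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Symmetry breaking for rank one orthogonal groups\\ via Gaussian moments}
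\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kobayashi--Speh classification of symmetry breaking operators between spherical principal series representations of $O(n+1,1)$ and $O(n,1)$, for all parameters. The kernel of such an operator is determined by a single sequence of Gaussian moments, and this sequence obeys the two-term recurrence of the Gauss hypergeometric series. The multiplicities, the zeros of the holomorphic family of regular operators, and an explicit basis follow from this recurrence and one Beta integral.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be a smooth representation of a Lie group $G$, and $\pi'$ one of a closed subgroup $G'$. When $G'$ is noncompact, the restriction of $\pi$ seldom splits into a direct sum. The occurrence of $\pi'$ is then measured by the space $\Hom_{G'}(\pi,\pi')$ of continuous intertwining maps. Its elements are called \emph{symmetry breaking operators}, and its dimension is the \emph{multiplicity} $m(\pi,\pi')$.

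Kobayashi and Speh \cite{KS} determined this space for the spherical principal series representations $I(\lambda)$ and $J(\nu)$ of
\[
 G=O(n+1,1)\quad\text{and}\quad G'=O(n,1),\qquad n\ge2 .
\]
The purpose of this article is to give a short, self-contained proof of their classification. We keep their parametrization, in which $I(\lambda)$ and $J(\nu)$ consist of the smooth conformal densities of weights $\lambda$ on $S^n$ and $\nu$ on $S^{n-1}$ (Section \ref{subsec:models}). Put
\[
 \Lev:=\{(-i,-j): i,j\in\N,\ i-j\in2\N\}.
\]

\begin{theorem}[multiplicities, {\cite[Theorem 1.1]{KS}}]\label{thm:mult}
The multiplicity $m(I(\lambda),J(\nu))$ equals $2$ for $(\lambda,\nu)\in\Lev$, and equals $1$ for all other $(\lambda,\nu)\in\C^2$.
\end{theorem}

To describe the operators themselves, we write $x=(x',x_n)\in\R^{n-1}\times\R$ and set, throughout the article,
\begin{equation}\label{eq:abc}
 \rho:=\frac{n-1}2,\qquad a:=\frac{\lambda-\nu}2,\qquad c:=\frac{\lambda+\nu}2,\qquad b:=c-\rho .
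\end{equation}

\begin{theorem}[regular symmetry breaking operators, {\cite[Theorem 1.5]{KS}}]\label{thm:A}
There is a family $\opA_{\lambda,\nu}\in\Hom_{G'}(I(\lambda),J(\nu))$, holomorphic on all of $\C^2$, whose distribution kernel for $\re a,\re b>0$ is
\[
 \frac{1}{\Gamma(a)\Gamma(b)}\,|x_n|^{\lambda+\nu-n}\,|x|^{-2\nu}.
\]
Its zero set is exactly $\Lev$.
\end{theorem}

Three further families live on lines in $\C^2$. For fixed $\nu\in-\N$, the poles of $\Gamma(a)$ are simple and lie in $\Lev$, so that
\[
 \opAA_{\lambda,\nu}:=\Gamma(a)\,\opA_{\lambda,\nu}
\]
is an entire function of $\lambda$. On the line $b=-k$ ($k\in\N$), let $\opB_{\lambda,\nu}$ be given by the kernel $\Gamma(a)^{-1}|x|^{-2\nu}\delta^{(2k)}(x_n)$ for $\re\nu\ll0$, and by analytic continuation in general. On the line $a=-l$ ($l\in\N$), Juhl's operator \cite{Juhl} is
\begin{equation}\label{eq:Juhl}
 \opC_{\lambda,\nu}:=\operatorname{rest}_{x_n=0}\circ\sum_{j=0}^{l}
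 \frac{2^{2l-2j}\,(b)_{l-j}}{j!\,(2l-2j)!}\,\Delta_{x'}^{\,j}\,\partial_n^{2l-2j}.
\end{equation}

\begin{theorem}[residue formulae, {\cite[Theorem 1.8]{KS}}]\label{thm:res}
On their respective lines, $\opB_{\lambda,\nu}$ and $\opC_{\lambda,\nu}$ are symmetry breaking operators, and $\opC_{\lambda,\nu}$ never vanishes. Moreover,
\begin{align}
 \opA_{\lambda,\nu}&=\frac{(-1)^k\,k!}{(2k)!}\,\opB_{\lambda,\nu}&&\text{if } b=-k,\label{eq:resB}\\
 \opA_{\lambda,\nu}&=\frac{(-1)^l\,l!\,\pi^{\rho}}{2^{2l}\,\Gamma(\nu)}\,\opC_{\lambda,\nu}&&\text{if } a=-l.\label{eq:resC}
\end{align}
\end{theorem}

The full form of the classification is the following refinement of Theorem \ref{thm:mult}.

\begin{theorem}[explicit basis, {\cite[Theorem 1.9]{KS}}]\label{thm:basis}
If $(\lambda,\nu)\notin\Lev$, then $\opA_{\lambda,\nu}$ is a basis of $\Hom_{G'}(I(\lambda),J(\nu))$. If $(\lambda,\nu)\in\Lev$, then $\opAA_{\lambda,\nu}$ and $\opC_{\lambda,\nu}$ form a basis.
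\end{theorem}

Let us explain the proof. To an operator with kernel $K$ we attach the numbers $\mu_q=\langle K,\,x_n^{2q}e^{-|x|^2}\rangle$, $q\in\N$. We show that they determine the operator and satisfy
\begin{equation}\label{eq:rec}
 (c+q)\,\mu_{q+1}=(a+q)(b+q)\,\mu_q .
\end{equation}
The solutions of \eqref{eq:rec} form a line, unless both coefficients degenerate in a way that happens precisely on $\Lev$. There they form a plane. The moments of $\opA_{\lambda,\nu}$ are $\pi^\rho(a)_q(b)_q/\Gamma(c+q)$, and from this formula we see that the upper bound is attained. Apart from elementary distribution theory, we use only the density of Hermite functions in the Schwartz space and the analytic continuation of $|t|^s$ in one variable.

We know of two earlier proofs. The original one \cite{KS} filters the kernels by their supports along three orbits in $S^n$. It takes the classification of differential operators from \cite{Juhl,KOSS}. It continues $\opA_{\lambda,\nu}$ by means of shift relations, Gegenbauer integrals and functional equations with the Knapp--Stein operators, and then studies the obstruction to extending a kernel across the origin. Frahm and {\O}rsted \cite{FO} work instead with Harish-Chandra modules. They use the spectrum generating operator to obtain linear relations for a doubly indexed array of scalars attached to $K$-types, solve these relations, and prove an automatic continuity theorem. In our argument the recurrence \eqref{eq:rec} treats all supports at once, and neither $K$-types nor intertwining operators of $G$ or $G'$ appear.

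Several ingredients are borrowed. The passage to equivariant distributions and all normalizations come from \cite{KS}. Frahm and Weiske \cite{FW}, who treat the other rank one groups by the support method, continue the kernel and compute its residues in polar coordinates, and we follow them in this. Renormalizing at a zero along two different lines appears in \cite{FO}. Testing homogeneous distributions against Gaussians is classical, as in Tate's thesis \cite{Tate}. The parameters $a,b$ also occur in Kobayashi's hypergeometric formula for the Fourier transform of the kernel \cite{K}. To our knowledge, the reduction of the classification to \eqref{eq:rec} is new.

The article is arranged as follows. Section \ref{sec:forms} replaces operators by linear forms. Section \ref{sec:moments} proves the recurrence and the upper bound. Sections \ref{sec:A} and \ref{sec:res} prove Theorems \ref{thm:A} and \ref{thm:res}, and Section \ref{sec:class} completes the classification. Section \ref{sec:cons}, on which nothing else depends, recovers the functional identities and the multiplicities for composition factors.

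\medskip
\noindent\textbf{Notation.} $\N=\{0,1,2,\dots\}$, $(z)_q=z(z+1)\cdots(z+q-1)$, $\partial_j=\partial/\partial x_j$, and $E=\sum_{j=1}^nx_j\partial_j$.

\section{Symmetry breaking operators and linear forms}\label{sec:forms}

In this section we fix models of the representations and write down the equations satisfied by a distribution kernel. The material is standard.

\subsection{Models of principal series representations}\label{subsec:models}

Let $G$ be the isometry group of $\xi_0^2+\dots+\xi_n^2-\xi_{n+1}^2$, and $G'$ the stabilizer of the basis vector $e_n$. Let $\Xi$ be the set of nonzero isotropic vectors, and $\Xi':=\Xi\cap\{\xi_n=0\}$. Then
\[
 I(\lambda):=\{f\in C^\infty(\Xi): f(t\xi)=|t|^{-\lambda}f(\xi)\text{ for }t\in\R^\times\},
\]
with $G$ acting by translation, and $J(\nu)$ is defined in the same way on $\Xi'$. Restriction to $\{\xi_{n+1}=1\}$ identifies these Fr\'echet spaces with $C^\infty(S^n)$ and $C^\infty(S^{n-1})$. Holomorphic dependence on $(\lambda,\nu)$ always refers to this identification.

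Put
\[
 \iota(x):=(1-|x|^2,\,2x,\,1+|x|^2)\in\Xi,\qquad w:=\operatorname{diag}(-1,1,\dots,1)\in G',
\]
and $p_+:=\iota(0)$, $p_-:=wp_+$. The maps $\iota$ and $w\iota$ give charts on $S^n=\Xi/\R^\times$ that omit $p_-$ and $p_+$, respectively. For $f\in I(\lambda)$ we write $F:=f\circ\iota$ and $F^\vee:=f\circ w\iota$. Since $w\iota(y)=|y|^2\iota(y/|y|^2)$, we have
\begin{equation}\label{eq:inv}
 F^\vee(y)=|y|^{-2\lambda}F(y/|y|^2)\qquad(y\neq0).
\end{equation}
We identify $f$ with $F$. If $F$ is any Schwartz function, then \eqref{eq:inv} extends smoothly by zero to $y=0$. This gives a continuous inclusion $\mathcal S(\R^n)\subset I(\lambda)$.

Let $P'\subset G'$ be the stabilizer of the line $\R p_+$, and define $t:P'\to\R^\times$ by $gp_+=t(g)p_+$. By the Langlands decomposition, $P'$ is generated by:
\begin{itemize}
\item $\operatorname{diag}(\varepsilon,B,1,\varepsilon)$ with $B\in O(n-1)$ and $\varepsilon=\pm1$, for which $t=\varepsilon$;
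\item $e^{sH}$ ($s\in\R$), which multiplies $\xi_{n+1}\pm\xi_0$ by $e^{\pm s}$ and fixes the other coordinates, for which $t=e^s$;
\item $n(v):=w\tau_vw$ with $v\in\R^{n-1}\times\{0\}$, for which $t=1$. Here $\tau_v\in G'$ is the translation, $\tau_v\iota(x)=\iota(x+v)$.
\end{itemize}
Using \eqref{eq:inv}, we find that $f\circ g$ is given in the two charts as follows, where $\kappa:=1+2\langle v,x\rangle+|v|^2|x|^2$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 g&\text{chart }\iota&\text{chart }w\iota\\\hline
 \operatorname{diag}(\varepsilon,B,1,\varepsilon)&F(\varepsilon Bx',\varepsilon x_n)&F^\vee(\varepsilon By',\varepsilon y_n)\\
 e^{sH}&e^{-\lambda s}F(e^{-s}x)&e^{\lambda s}F^\vee(e^sy)\\
 n(v)&\kappa^{-\lambda}F\bigl((x+|x|^2v)/\kappa\bigr)&F^\vee(y+v)
\end{array}
\end{equation}

\subsection{Equivariant linear forms}

Let $U(\lambda,\nu)$ be the space of continuous linear forms $u$ on $I(\lambda)$ such that
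\begin{equation}\label{eq:equiv}
 u(f\circ g)=|t(g)|^{-\nu}u(f)\qquad(g\in P',\ f\in I(\lambda)).
\end{equation}

\begin{lemma}[Frobenius reciprocity]\label{lem:frob}
The formula $u(f):=(Tf)(p_+)$ defines an isomorphism $T\mapsto u$ from $\Hom_{G'}(I(\lambda),J(\nu))$ onto $U(\lambda,\nu)$.
\end{lemma}

\begin{proof}
Clearly $u$ satisfies \eqref{eq:equiv}. As $G'$ acts transitively on $\Xi'$, we recover $T$ from
\begin{equation}\label{eq:T}
 (Tf)(gp_+)=u(f\circ g)\qquad(g\in G').
\end{equation}
Conversely, let $u\in U(\lambda,\nu)$. The stabilizer of $p_+$ is $\ker t$, and $t(P')=\R^\times$. Hence \eqref{eq:T} defines a function on $\Xi'$ with the homogeneity required in $J(\nu)$. Since $I(\lambda)$ is a smooth representation, $Tf$ is smooth and depends continuously on $f$. Equivariance is immediate from \eqref{eq:T}.
\end{proof}

The \emph{distribution kernel} of $T$ is the restriction of $u$ to $C_c^\infty(\R^n)$. Taking $g=\tau_v$ in \eqref{eq:T} gives the usual expression
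\begin{equation}\label{eq:conv}
 (Tf)(\iota(v))=u\bigl(F(\,\cdot+v)\bigr)\qquad(v\in\R^{n-1}\times\{0\}).
\end{equation}

\begin{lemma}\label{lem:eqs}
Any $u\in U(\lambda,\nu)$ is determined by its kernel and is invariant under $O(n-1)\times O(1)$. For $F\in\mathcal S(\R^n)$ it satisfies
\begin{align}
 u(EF)&=-2a\,u(F),\label{eq:euler}\\
 u(|x|^2\partial_jF)&=2(\nu-1)\,u(x_jF)\qquad(1\le j\le n-1).\label{eq:nil}
\end{align}
\end{lemma}

\begin{proof}
If the kernel vanishes, the support of $u$ is a $P'$-invariant subset of $\{p_-\}\subset S^n$. It is empty, because $n\ge2$ and $n(v)$ moves $p_-$ for $v\neq0$.

The first row of \eqref{eq:table} gives the invariance. Differentiating the second row at $s=0$ gives \eqref{eq:euler}. Differentiating the third at $v=0$ gives
\[
 u(|x|^2\partial_jF)=2\,u\bigl(x_j(E+\lambda)F\bigr)=2\,u\bigl((E+\lambda-1)(x_jF)\bigr).
\]
This is \eqref{eq:nil}, by \eqref{eq:euler} and $\lambda-2a=\nu$.
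\end{proof}

\section{Gaussian moments and the upper bound}\label{sec:moments}

This section contains the main idea. For $u\in U(\lambda,\nu)$ we define the \emph{moments}
\[
 \mu_q=\mu_q(u):=u\bigl(x_n^{2q}e^{-|x|^2}\bigr)\qquad(q\in\N).
\]

\subsection{The recurrence relation}

\begin{theorem}\label{thm:rec}
An element of $U(\lambda,\nu)$ is determined by its moments, and these satisfy \eqref{eq:rec} for every $q\in\N$.
\end{theorem}

\begin{proof}
For a polynomial $\psi$ write $[\psi]:=u(\psi e^{-|x|^2})$. If $\psi$ is homogeneous, then \eqref{eq:euler} with $F=\psi e^{-|x|^2}$ reads
\begin{equation}\label{eq:shift}
 \bigl[\,|x|^2\psi\,\bigr]=\bigl(a+\tfrac12\deg\psi\bigr)\,[\psi].
\end{equation}

Suppose that all moments vanish. By \eqref{eq:shift}, $[\psi]=0$ for every polynomial in $|x|^2$ and $x_n^2$, that is, for every $O(n-1)\times O(1)$-invariant polynomial. Averaging over this group gives $[\psi]=0$ for all $\psi$. The functions $\psi e^{-|x|^2}$ are dense in $\mathcal S(\R^n)$, because Hermite expansions converge in $\mathcal S(\R^n)$ \cite[Appendix to \S V.3]{RS}. Hence $u=0$ by Lemma \ref{lem:eqs}.

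Next, \eqref{eq:nil} with $F=x_jx_n^{2q}e^{-|x|^2}$ reads
\[
 \bigl[\,|x|^2(1-2x_j^2)\,x_n^{2q}\bigr]=2(\nu-1)\,[x_j^2x_n^{2q}].
\]
By \eqref{eq:shift} the left side is $(a+q)\mu_q-2(a+q+1)[x_j^2x_n^{2q}]$. Since $a+\nu=c$, we get
\[
 (a+q)\,\mu_q=2(c+q)\,[x_j^2x_n^{2q}].
\]
Now sum over $1\le j\le n-1$. Using $\sum_{j<n}x_j^2=|x|^2-x_n^2$ and \eqref{eq:shift} once more, we obtain
\[
 \rho\,(a+q)\,\mu_q=(c+q)\bigl((a+q)\mu_q-\mu_{q+1}\bigr).
\]
This is \eqref{eq:rec}, because $b=c-\rho$.
\end{proof}

\subsection{Upper bound of the multiplicities}

Since $\lambda=a+c$ and $\nu=c-a$, the set $\Lev$ consists of the points with $a=-l$ and $c=-d$ for integers $0\le l\le d$. If $c=-d\in-\N$, the factors of $(b)_{d+1}$ are at most $b+d=-\rho<0$. Thus, for $c=-d\in-\N$,
\begin{equation}\label{eq:crit}
 (b)_{d+1}\neq0,\qquad\text{and}\qquad (a)_{d+1}=0\iff(\lambda,\nu)\in\Lev .
\end{equation}

\begin{corollary}\label{cor:upper}
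The dimension of $U(\lambda,\nu)$ is at most $2$, and it is at most $1$ outside $\Lev$.
\end{corollary}

\begin{proof}
If $c\notin-\N$, then \eqref{eq:rec} determines all moments from $\mu_0$. If $c=-d\in-\N$, it determines them from $\mu_0$ and $\mu_{d+1}$. In the latter case, induction on \eqref{eq:rec} also gives
\[
 (a)_{d+1}(b)_{d+1}\,\mu_0=(c)_{d+1}\,\mu_{d+1}=0 .
\]
By \eqref{eq:crit}, this forces $\mu_0=0$ outside $\Lev$.
\end{proof}

\section{Regular symmetry breaking operators}\label{sec:A}

The goal of this section is to prove Theorem \ref{thm:A}. We first construct the family and then find its zeros from its moments.

\subsection{Preliminary results}

\begin{fact}[{\cite[Chapter I, \S3]{GS}}]\label{fact:GS}
The function $R_s(t):=|t|^{2s-1}/\Gamma(s)$, defined for $\re s>0$, extends to an entire family of distributions on $\R$. For $k\in\N$,
\[
 R_{-k}=\frac{(-1)^k\,k!}{(2k)!}\,\delta^{(2k)}.
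\]
\end{fact}

On $S^{n-1}\subset\R^n$ the function $\omega_n$ is a local coordinate near its zero set. Hence $\sigma_b:=R_b(\omega_n)$ is an entire family of distributions on $S^{n-1}$.

\begin{lemma}\label{lem:beta}
For $j,q\in\N$ and $b\in\C$, with $c=b+\rho$,
\[
 \bigl\langle\sigma_b,\,|\omega'|^{2j}\omega_n^{2q}\bigr\rangle=\frac{2\pi^\rho\,(\rho)_j\,(b)_q}{\Gamma(c+j+q)} .
\]
\end{lemma}

\begin{proof}
For $\re b>0$, integrate $|x'|^{2j}x_n^{2q}R_b(x_n)e^{-|x|^2}$ over $\R^n$. Cartesian coordinates give $\pi^\rho(\rho)_j(b)_q$. Polar coordinates give $\frac12\Gamma(c+j+q)$ times the left side. Both sides are entire in $b$.
\end{proof}

\subsection{Holomorphic continuation}

For $\re a,\re b>0$ and $f\in I(\lambda)$ we set
\begin{equation}\label{eq:uA}
\begin{split}
 u^A_{\lambda,\nu}(f)&:=\frac1{\Gamma(a)\Gamma(b)}\int_{\R^n}|x_n|^{2b-1}|x|^{-2\nu}F(x)\,dx\\
 &\phantom{:}=\frac1{\Gamma(a)\Gamma(b)}\int_{\R^n}|y_n|^{2b-1}F^\vee(y)\,dy .
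\end{split}
\end{equation}
Here $2b-1=\lambda+\nu-n$. The two integrals correspond under $x=y/|y|^2$, by \eqref{eq:inv} and $dx=|y|^{-2n}dy$.

\begin{proposition}\label{prop:uA}
The integrals \eqref{eq:uA} converge absolutely, and $u^A_{\lambda,\nu}$ extends to a holomorphic family on $\C^2$ with $u^A_{\lambda,\nu}\in U(\lambda,\nu)$. Its moments are
\begin{equation}\label{eq:muA}
 \mu_q(u^A_{\lambda,\nu})=\pi^\rho\,\frac{(a)_q\,(b)_q}{\Gamma(c+q)} .
\end{equation}
\end{proposition}

\begin{proof}
Using a fixed partition of unity on $S^n$, write $f=f_1+f_2$ with $F_1$ and $F_2^\vee$ compactly supported. Apply the first integral to $f_1$ and the second to $f_2$. In polar coordinates,
\[
 |x_n|^{2b-1}|x|^{-2\nu}\,dx=r^{2a-1}|\omega_n|^{2b-1}\,dr\,d\omega .
\]
Hence both integrals converge absolutely. Letting $r$ run over $\R$, which covers $\R^n$ twice, we get
\begin{equation}\label{eq:cont}
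 u^A_{\lambda,\nu}(f)=\frac12\bigl\langle R_a(r)\otimes\sigma_b(\omega),\,F_1(r\omega)\bigr\rangle
 +\frac1{\Gamma(a)}\bigl\langle R_b(y_n),\,F_2^\vee(y)\bigr\rangle .
\end{equation}
The function $F_1(r\omega)$ is smooth and compactly supported on $\R\times S^{n-1}$. For fixed $f|_{S^n}$, both test functions in \eqref{eq:cont} are entire in $\lambda$ and have fixed supports. So \eqref{eq:cont} defines a holomorphic family of distributions on $S^n$ for all $(\lambda,\nu)\in\C^2$.

Let $\re a,\re b>0$. The second integral in \eqref{eq:uA} is unchanged by the first and third substitutions in the last column of \eqref{eq:table}. The second substitution multiplies it by $e^{(\lambda-(2b-1)-n)s}=e^{-\nu s}$. This proves \eqref{eq:equiv}. In the same range,
\[
 \mu_q(u^A_{\lambda,\nu})=\frac1{\Gamma(a)}\int_0^\infty r^{2a+2q-1}e^{-r^2}dr\cdot\langle\sigma_b,\omega_n^{2q}\rangle
 =\frac{(a)_q}2\,\langle\sigma_b,\omega_n^{2q}\rangle ,
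\]
and Lemma \ref{lem:beta} gives \eqref{eq:muA}.

Finally, the restrictions to $S^n$ of $f\circ g$ (for fixed $f|_{S^n}$) and of $x_n^{2q}e^{-|x|^2}\in I(\lambda)$ are entire in $\lambda$. Therefore \eqref{eq:equiv} and \eqref{eq:muA} persist on $\C^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\opA_{\lambda,\nu}$ correspond to $u^A_{\lambda,\nu}$ under Lemma \ref{lem:frob}. The subgroup $O(n)\subset G'$ is transitive on $S^{n-1}$, and its action on $C^\infty(S^n)$ does not involve $\lambda$. Taking $g\in O(n)$ in \eqref{eq:T}, we see that $\opA_{\lambda,\nu}$ is holomorphic on $\C^2$.

By Theorem \ref{thm:rec}, $\opA_{\lambda,\nu}=0$ if and only if all the numbers \eqref{eq:muA} vanish. If $c\notin-\N$, then $\mu_0\ne0$. If $c=-d\in-\N$, then $\mu_q=0$ for $q\le d$, and $\mu_{d+1}=\pi^\rho(a)_{d+1}(b)_{d+1}$ is a factor of all later moments. By \eqref{eq:crit}, it vanishes exactly on $\Lev$. \qed

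\section{Residue formulae}\label{sec:res}

We now prove Theorem \ref{thm:res} by specializing the family $u^A_{\lambda,\nu}$.

\subsection{Singular symmetry breaking operators}

Fix $k\in\N$. For $\re b>-k-1$ the distributions $R_b$ have bounded order. So for $\re\nu\ll0$ the function $|x|^{-2\nu}$ is smooth enough for the product $\Gamma(a)^{-1}|x|^{-2\nu}R_b(x_n)$ to be defined and holomorphic in $(b,\nu)$. This product is the kernel of $\opA_{\lambda,\nu}$ when $\re b>0$, and hence throughout the region. Setting $b=-k$ and using Fact \ref{fact:GS}, we obtain \eqref{eq:resB} for $\re\nu\ll0$. By Theorem \ref{thm:A}, $\opB_{\lambda,\nu}$ therefore continues to a family of symmetry breaking operators on the whole line $b=-k$, and \eqref{eq:resB} holds there.

\subsection{Differential symmetry breaking operators}

Let $a=-l$ with $l\in\N$, and define a continuous linear form on $I(\lambda)$ by
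\[
 u^C_{\lambda,\nu}(f):=\sum_{j=0}^{l}\frac{2^{2l-2j}\,(b)_{l-j}}{j!\,(2l-2j)!}\,
 \bigl(\Delta_{x'}^{\,j}\partial_n^{2l-2j}F\bigr)(0).
\]
It depends only on the homogeneous part $\psi$ of degree $2l$ in the Taylor series of $F$ at $0$. The same is true of $u^A_{\lambda,\nu}$. Indeed, the second term of \eqref{eq:cont} vanishes, and Fact \ref{fact:GS} turns the first into
\[
 u^A_{\lambda,\nu}(f)=\tfrac12(-1)^l\,l!\,\langle\sigma_b,\psi|_{S^{n-1}}\rangle .
\]
Both forms are invariant under $O(n-1)\times O(1)$. It therefore suffices to compare them for $\psi=|x'|^{2j}x_n^{2l-2j}$, $0\le j\le l$. Lemma \ref{lem:beta} with $c+l=\nu$, and the identity $\Delta_{x'}^{\,j}|x'|^{2j}=2^{2j}j!\,(\rho)_j$, give
\[
 u^A_{\lambda,\nu}(f)=\frac{(-1)^l\,l!\,\pi^\rho}{\Gamma(\nu)}\,(\rho)_j(b)_{l-j},\qquad
 u^C_{\lambda,\nu}(f)=2^{2l}\,(\rho)_j(b)_{l-j}.
\]
Thus $u^A_{\lambda,\nu}=(-1)^l\,l!\,\pi^\rho\,2^{-2l}\,\Gamma(\nu)^{-1}u^C_{\lambda,\nu}$, and the case $j=l$ shows that $u^C_{\lambda,\nu}\neq0$.

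It follows that $u^C_{\lambda,\nu}$ satisfies \eqref{eq:equiv} for $\nu\notin-\N$, and then for all $\nu$ by continuity along the line $a=-l$. By \eqref{eq:conv}, the corresponding operator is \eqref{eq:Juhl}. This proves \eqref{eq:resC} and completes the proof of Theorem \ref{thm:res}. \qed

\section{Classification of symmetry breaking operators}\label{sec:class}

It remains to compare the operators just constructed with the upper bound.

\begin{proof}[Proof of Theorems \ref{thm:mult} and \ref{thm:basis}]
Outside $\Lev$, the multiplicity is at most $1$ by Lemma \ref{lem:frob} and Corollary \ref{cor:upper}, and $\opA_{\lambda,\nu}\ne0$ by Theorem \ref{thm:A}.

Fix $\nu=-j\in-\N$, so that $a=c+j$. The operator $\opAA_{\lambda,\nu}$ is entire in $\lambda$, and it is $G'$-intertwining for every $\lambda$ by continuity. By \eqref{eq:muA}, its moments are
\[
 \pi^\rho\,\frac{\Gamma(a+q)}{\Gamma(c+q)}\,(b)_q=\pi^\rho\,(c+q)_j\,(b)_q .
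\]
Now let $(\lambda,\nu)\in\Lev$, say $a=-l$ and $c=-d$ with $l\le d$. The moment $\mu_{d+1}$ of $\opAA_{\lambda,\nu}$ is $\pi^\rho j!\,(b)_{d+1}$, which is nonzero by \eqref{eq:crit}. The moment $\mu_{d+1}$ of the nonzero operator $\opC_{\lambda,\nu}$ vanishes, because its order $2l$ is less than $2d+2$. The two operators are therefore linearly independent, and they form a basis by Corollary \ref{cor:upper}.
\end{proof}

\begin{remark}
The assumption $n\ge2$, implicit in \cite{KS}, is necessary. For $n=1$ and $(\lambda,\nu)=(-1,1)\notin\Lev$, there are no nontrivial elements $n(v)$. By \eqref{eq:table}, the independent forms $F''(0)$ and $F^\vee(0)$ then both lie in $U(\lambda,\nu)$.
\end{remark}

\section{Functional identities and composition factors}\label{sec:cons}

For completeness we indicate how Theorems 1.2, 1.3 and 1.6 of \cite{KS} follow from the classification. These deductions are essentially those of \cite{KS}. Let $\one_\lambda:=|\xi_{n+1}|^{-\lambda}$ and $\one_\nu$ be the spherical vectors of $I(\lambda)$ and $J(\nu)$. We use the following classical facts about a single group.

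\begin{fact}[\cite{KnS,JW}, {\cite[Chapter 11]{W}}]\label{fact:KnS}
The normalized Knapp--Stein operators $\opT_\lambda:I(\lambda)\to I(n-\lambda)$ form an entire family of $G$-maps with $\opT_\lambda\one_\lambda=\pi^{n/2}\Gamma(\lambda)^{-1}\one_{n-\lambda}$. For $i\in\N$, the submodule $F(i):=\ker\opT_{-i}$ is irreducible and finite-dimensional, and contains $\one_{-i}$. The quotient $T(i):=I(-i)/F(i)$ is irreducible, infinite-dimensional, and isomorphic to $\ker\opT_{n+i}$.
\end{fact}

We write $\opT'_\nu$, $F'(j)$, $T'(j)$ for the corresponding objects for $G'$. The branching law for spherical harmonics says that $m(F(i),F'(j))$ is $1$ if $i-j\in2\N$, and $0$ otherwise.

\begin{corollary}[functional identities]\label{cor:fe}
For all $(\lambda,\nu)\in\C^2$ we have $\opA_{\lambda,\nu}\one_\lambda=\pi^\rho\,\Gamma(\lambda)^{-1}\one_\nu$, and
\[
 \opT'_\nu\circ\opA_{\lambda,\nu}=\frac{\pi^\rho}{\Gamma(\nu)}\,\opA_{\lambda,n-1-\nu},\qquad
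 \opA_{n-\lambda,\nu}\circ\opT_\lambda=\frac{\pi^{n/2}}{\Gamma(n-\lambda)}\,\opA_{\lambda,\nu}.
\]
\end{corollary}

\begin{proof}
The vector $\opA_{\lambda,\nu}\one_\lambda$ is $O(n)$-invariant, hence a multiple of $\one_\nu$. For $\re a,\re b>0$, Lemma \ref{lem:beta} shows that the factor is
\[
 \frac1{\Gamma(a)}\int_0^\infty\frac{r^{2a-1}\,dr}{(1+r^2)^{\lambda}}\cdot\frac{2\pi^\rho}{\Gamma(c)}=\frac{\pi^\rho}{\Gamma(\lambda)},
\]
and this formula continues to $\C^2$. For $\lambda\notin-\N$, Theorem \ref{thm:basis} now shows that a symmetry breaking operator is determined by its value on $\one_\lambda$. The two sides of each identity agree on $\one_\lambda$. Continuity in $\lambda$ finishes the proof.
\end{proof}

\begin{corollary}[multiplicities for composition factors]
Let $i,j\in\N$ and $\lambda\in\C$.
\begin{enumerate}
\item[\rm1)] We have $m(I(\lambda),F'(j))=1$. The multiplicity $m(I(\lambda),T'(j))$ is $1$ if $\lambda+j\in-2\N$, and $0$ otherwise.
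\item[\rm2)] If $i-j\in2\N$, then $m(T(i),T'(j))=1$ and $m(T(i),F'(j))=0$. Otherwise $m(T(i),T'(j))=0$ and $m(T(i),F'(j))=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The operators $I(\lambda)\to J(n-1+j)$ are the multiples of $\opA_{\lambda,n-1+j}$. By Corollary \ref{cor:fe}, this operator maps into $\ker\opT'_{n-1+j}\simeq T'(j)$ if and only if $\opA_{\lambda,-j}=0$, that is, $\lambda+j\in-2\N$. If moreover $\lambda=-i$, it kills $F(i)$, since $T'(j)$ has no nonzero finite-dimensional submodule. This proves the assertions on $T'(j)$.

The operator $\opAA_{\lambda,-j}$ is nonzero for every $\lambda$. By Corollary \ref{cor:fe} and continuity, it maps into $\ker\opT'_{-j}=F'(j)$. On the other hand, \eqref{eq:Juhl} has infinite rank. So $\opAA_{\lambda,-j}$ spans $\Hom_{G'}(I(\lambda),F'(j))$ by Theorem \ref{thm:basis}. Take $\lambda=-i$. If $i-j\notin2\N$, this operator kills $F(i)$ by the branching law. If $i-j\in2\N$, it does not kill $\one_{-i}\in F(i)$, because $\Gamma(a)/\Gamma(\lambda)$ has a nonzero limit as $\lambda\to-i$.
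\end{proof}

\end{document}
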